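\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,dsfont,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathds{1}}

\begin{document}

\title{Adjacency Bounds on Mutual Information\\ via a Tangent Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\parskip 3pt
\maketitle

\begin{abstract}
Han, Ordentlich and Shayevitz bounded the mutual information of two discrete
random variables from below, using only their marginals and the support of
their joint distribution. They gave two proofs, one based on random channel
actions and one on convex duality. We show that their bound follows from a
single application of $\log t\leq t-1$, to a ratio whose mean is one by the
definition of the terms in the bound. The proof uses no auxiliary result,
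covers countably infinite alphabets, and gives the exact gap. The same argument
recovers their sequence of tighter bounds. As examples, we compute the gap for
the erasure channel and the Z channel.
\end{abstract}

\section{Introduction}\label{sec:intro}

Evaluating the mutual information $I(X;Y)$ requires the probability of every
pair $(x,y)$, and over large alphabets these probabilities may be out of reach.
It can be far easier to decide which pairs are possible at all. For the
deletion channel, say, one only has to test whether $y$ is a subsequence of
$x$. Han, Ordentlich and Shayevitz~\cite{hos} showed how to turn such
knowledge, together with the marginals, into a lower bound on $I(X;Y)$. The
purpose of this note is to give a short and elementary proof of their bound.

Throughout, the alphabets are finite or countably infinite, and symbols of
probability zero are discarded. Logarithms are natural, although the bounds
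hold in any base greater than one by rescaling. Following~\cite{hos}, we write
$x\sim y$ when $P_{XY}(x,y)>0$ and call such symbols \emph{adjacent}. The
operators $\E_X$ and $\E_Y$ average over $P_X$ and $P_Y$ respectively, with the
other variable held fixed, whereas $\E$ averages over $P_{XY}$. The main result
of~\cite{hos} reads as follows.

\begin{theorem}[{\cite[Theorem 1]{hos}}]\label{thm:main}
Every pair $(X,Y)$ of discrete random variables satisfies
\begin{align}\label{eq:main}
I(X;Y)\geq-\E_Y\log\E_X\I(X\sim Y)
-\E_X\log\E_Y\frac{\I(X\sim Y)}{\E_X\I(X\sim Y)}.
\end{align}
\end{theorem}

The first term is the expression in Forney's lower bound on the
zero-undetected-error capacity~\cite{forney} (see~\cite[Section II]{bls}), and
the second is the contribution of~\cite{hos}. The only published proofs
of~\eqref{eq:main} that we know of are the two in that paper. The first
represents the channel as a random mapping, applies the Donsker--Varadhan
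formula together with the chain rule and convexity of relative entropy,
specializes to equiprobable mappings, and removes that restriction by rational
approximation. It is confined to finite alphabets. The second, which is the
shorter one, minimizes the mutual information under marginal and support
constraints, computes the Lagrange dual of this problem, and performs two steps
of coordinate ascent on the dual.

Our approach starts from the special case in which all pairs are adjacent.
There~\eqref{eq:main} says that $I(X;Y)\geq0$, and the textbook
proof~\cite[Section 2.3]{gallager} applies the tangent line inequality
\begin{align}\label{eq:tangent}
-\log t\geq 1-t,\qquad t>0,
\end{align}
to the ratio $P_XP_Y/P_{XY}$, which has mean one. For a general support, we
divide this ratio by the arguments of the two logarithms in~\eqref{eq:main}.
The second argument is exactly the normalizing factor that the first one calls
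for, so the mean is again one, and the textbook proof goes through. This is
carried out in Section~\ref{sec:proof}. It involves no representation of the
channel, no optimization problem and no approximation.

The device itself is classical. It is the usual proof of Gibbs' inequality,
which underlies the auxiliary channel bounds of Arimoto~\cite{arimoto},
Blahut~\cite{blahut}, and Barber and Agakov~\cite{ba}. Normalizations of the
same kind appear in the dual form of the LM rate in mismatched
decoding~\cite{sgsm}, and the two factors we use correspond to the dual
variables found in~\cite[Section IV]{hos}. What we add is the observation that
these factors can be read off the statement and checked by one cancellation, so
that none of the general theory is needed.

The convex optimization proof in~\cite{hos} has the merit of producing a whole
sequence of bounds. In Section~\ref{sec:iter} we show that the direct argument
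does so too, and in Section~\ref{sec:examples} we work out two examples.
Neither section is needed for Theorem~\ref{thm:main}.

\section{The Adjacency Bound via a Tangent Line}\label{sec:proof}

Denote the arguments of the two logarithms in~\eqref{eq:main} by
\begin{align}\label{eq:ab}
a(y)\triangleq\sum_{x:\,x\sim y}P_X(x),\qquad
b(x)\triangleq\sum_{y:\,y\sim x}\frac{P_Y(y)}{a(y)}.
\end{align}
Both are positive, since every symbol is adjacent to some symbol. The claim is
that $I(X;Y)\geq-\E\log a(Y)-\E\log b(X)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The random variable
\begin{align*}
R\triangleq\frac{P_X(X)P_Y(Y)}{P_{XY}(X,Y)\,a(Y)\,b(X)}
\end{align*}
has mean one, because by the definition of $b$
\begin{align}\label{eq:mean}
\E R=\sum_x\frac{P_X(x)}{b(x)}\sum_{y:\,y\sim x}\frac{P_Y(y)}{a(y)}
=\sum_xP_X(x)=1.
\end{align}
The inequality $-\log R\geq1-R$ can be written as
\begin{align}\label{eq:pointwise}
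\log\frac{P_{XY}(X,Y)}{P_X(X)P_Y(Y)}\geq-\log a(Y)-\log b(X)+(1-R),
\end{align}
and taking expectations gives~\eqref{eq:main}.
\end{proof}

The proof is valid as it stands for infinite alphabets. Indeed, interchanging
two sums of nonnegative terms gives $\E\,b(X)=\sum_yP_Y(y)a(y)/a(y)=1$, so $b$
is finite. Since $a\leq1$, the three terms on the right
of~\eqref{eq:pointwise} are bounded below by the integrable, zero-mean
variables $0$, $1-b(X)$ and $1-R$, respectively. Their expectations therefore
exist in $[0,\infty]$ and may be added. In particular, no entropy or mutual
information has to be finite.

Keeping $-\log R$ in place of $1-R$ makes~\eqref{eq:pointwise} an identity.
Moreover, $R=Q_0(X,Y)/P_{XY}(X,Y)$, where
\begin{align}\label{eq:Q}
Q_0(x,y)\triangleq\I(x\sim y)\frac{P_X(x)P_Y(y)}{a(y)b(x)}
\end{align}
is a probability distribution by~\eqref{eq:mean}. Hence $-\E\log R$ is the
relative entropy $D(P_{XY}\|Q_0)$, and we have also found the gap.

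\begin{corollary}\label{cor:gap}
Every pair $(X,Y)$ of discrete random variables satisfies
\begin{align*}
I(X;Y)=-\E\log a(Y)-\E\log b(X)+D(P_{XY}\|Q_0).
\end{align*}
In particular, when $I(X;Y)<\infty$, equality holds in~\eqref{eq:main} if and
only if $P_{XY}=Q_0$.
\end{corollary}

\section{A Sequence of Bounds via Repeated Normalization}\label{sec:iter}

The cancellation in~\eqref{eq:mean} depends only on how $b$ is built from $a$,
so we are free to replace $a$ by a better function. Put $b_0\equiv1$, and for
$k\geq0$ let
\begin{align*}
a_k(y)\triangleq\sum_{x:\,x\sim y}\frac{P_X(x)}{b_k(x)},\qquad
b_{k+1}(x)\triangleq\sum_{y:\,y\sim x}\frac{P_Y(y)}{a_k(y)}.
\end{align*}
These are the functions $T_Y^{(k)}$ and $T_X^{(k+1)}$ of~\cite{hos}, and
$(a_0,b_1)=(a,b)$. Interchanging sums, we get
\begin{align}
\E\frac{b_{k+1}(X)}{b_k(X)}
&=\sum_y\frac{P_Y(y)}{a_k(y)}\sum_{x:\,x\sim y}\frac{P_X(x)}{b_k(x)}=1,
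\label{eq:bratio}\\
\E\frac{a_{k+1}(Y)}{a_k(Y)}
&=\sum_x\frac{P_X(x)}{b_{k+1}(x)}\sum_{y:\,y\sim x}\frac{P_Y(y)}{a_k(y)}=1.
\label{eq:aratio}
\end{align}
Used alternately, these identities show by induction that all the functions,
which are sums of positive terms, are finite. By~\eqref{eq:tangent},
\begin{align*}
-\log b_{k+1}(X)\geq-\log b_k(X)+\left(1-\frac{b_{k+1}(X)}{b_k(X)}\right),
\end{align*}
where the last term has mean zero by~\eqref{eq:bratio}. The same holds for
$a_k(Y)$ by~\eqref{eq:aratio}. Starting from $-\log b_0=0$ and
$-\log a_0\geq0$, it follows that each $-\log a_k(Y)$ and $-\log b_k(X)$ is
bounded below by an integrable variable, and that
\begin{align*}
\alpha_k\triangleq-\E\log a_k(Y),\qquad\beta_k\triangleq-\E\log b_k(X)
\end{align*}
are nondecreasing sequences in $[0,\infty]$. Repeating~\eqref{eq:mean}
and~\eqref{eq:pointwise} with $(a_k,b_{k+1})$ in place of $(a,b)$ now proves
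the following.

\begin{theorem}[{\cite[Theorem 4]{hos}}]\label{thm:iter}
For every pair $(X,Y)$ of discrete random variables and every $k\geq0$,
\begin{align*}
I(X;Y)\geq\alpha_k+\beta_{k+1}\geq\alpha_k+\beta_k.
\end{align*}
\end{theorem}

It is also stated in~\cite{hos}, by appeal to a general theorem on coordinate
ascent, that these bounds tend to the best bound permitted by the marginals and
the support. The recursion above is iterative proportional fitting, also known
as Sinkhorn scaling, and the convergence follows from an argument of
Csisz\'ar~\cite{csiszar} (see also~\cite{ck}). We include that argument to keep
the note self-contained. Let $\Pi$ be the set of distributions that have
marginals $P_X,P_Y$ and vanish on nonadjacent pairs, and let $I(Q)$ denote the
mutual information under $Q$.

\begin{proposition}\label{prop:limit}
If the alphabets are finite, then
$\lim_{k\to\infty}(\alpha_k+\beta_{k+1})=\min_{Q\in\Pi}I(Q)$.
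\end{proposition}

\begin{proof}
Define $Q_k$ as in~\eqref{eq:Q}, with $(a_k,b_{k+1})$ in place of $(a,b)$. Its
marginals are $P_X$ and $P_Yr_k$, where $r_k\triangleq a_{k+1}/a_k$. Expanding
the logarithm shows that every $Q\in\Pi$ satisfies
\begin{align}\label{eq:gapk}
I(Q)-\alpha_k-\beta_{k+1}=D(Q\|Q_k)\geq0.
\end{align}
Since $\alpha_k+\beta_{k+1}$ is nondecreasing, it suffices to find one
$Q\in\Pi$ for which~\eqref{eq:gapk} tends to zero along a subsequence. The
sequence $\alpha_k$ is nondecreasing and bounded by $I(X;Y)$, so
by~\eqref{eq:aratio}
\begin{align*}
\E\left[r_k(Y)-1-\log r_k(Y)\right]=\alpha_{k+1}-\alpha_k\to0.
\end{align*}
The function $t-1-\log t$ is nonnegative, and is bounded away from zero outside
any neighborhood of $t=1$. Thus $r_k(y)\to1$ for every $y$. By compactness,
some subsequence of $Q_k$ has a limit $Q$, which then belongs to $\Pi$. Along
this subsequence, each of the finitely many terms of $D(Q\|Q_k)$ tends to zero.
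\end{proof}

\section{Examples}\label{sec:examples}

We revisit two channels considered in~\cite{hos}, with
$\Pr(X=1)=1-\Pr(X=0)=p\in(0,1)$. Since $Q_0$ has input marginal $P_X$,
Corollary~\ref{cor:gap} reduces the computation of the gap to a comparison of
the true channel with
\begin{align*}
Q_0(y|x)=\I(x\sim y)\frac{P_Y(y)}{a(y)b(x)}.
\end{align*}

\subsection{Erasure Channel}

Suppose the input is replaced by the symbol $\mathcal{E}$ with probability
$\epsilon\in(0,1)$, and is otherwise received intact. Then $a(0)=1-p$,
$a(1)=p$, $a(\mathcal{E})=1$ and $b\equiv1$. Thus $Q_0(x|x)=1-\epsilon$ and
$Q_0(\mathcal{E}|x)=\epsilon$. This is the true channel, which accounts for the
tightness of~\eqref{eq:main} observed in~\cite{hos}.

\subsection{Z Channel}

Suppose the input $0$ is always received intact, while the input $1$ produces a
fair bit. Then $a(0)=1$, $a(1)=p$, $b(0)=(2-p)/2$ and $b(1)=(3-p)/2$. Thus
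$Q_0(0|0)=1$ and $Q_0(1|1)=1/(3-p)$, so only the input $1$ contributes to the
gap in~\eqref{eq:main}, which equals
\begin{align*}
D(P_{XY}\|Q_0)
=\frac p2\log\frac{3-p}{2}+\frac p2\log\frac{3-p}{2(2-p)}
=\frac p2\log\left(1+\frac{(1-p)^2}{4(2-p)}\right).
\end{align*}

\begin{thebibliography}{10}

\bibitem{hos}
Y.~Han, O.~Ordentlich, and O.~Shayevitz, ``Mutual information bounds via
adjacency events,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~11, 2016,
arXiv:1507.06296.

\bibitem{forney}
G.~D. Forney, Jr., ``Exponential error bounds for erasure, list, and decision
feedback schemes,'' \emph{IEEE Trans. Inf. Theory}, vol.~14, no.~2,
pp.~206--220, 1968.

\bibitem{bls}
C.~Bunte, A.~Lapidoth, and A.~Samorodnitsky, ``The zero-undetected-error
capacity approaches the Sperner capacity,'' \emph{IEEE Trans. Inf. Theory},
vol.~60, no.~7, 2014, arXiv:1309.4930.

\bibitem{gallager}
R.~G. Gallager, \emph{Information Theory and Reliable Communication}.
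New York: Wiley, 1968.

\bibitem{arimoto}
S.~Arimoto, ``An algorithm for computing the capacity of arbitrary discrete
memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~18, no.~1,
pp.~14--20, 1972.

\bibitem{blahut}
R.~E. Blahut, ``Computation of channel capacity and rate-distortion
functions,'' \emph{IEEE Trans. Inf. Theory}, vol.~18, no.~4, pp.~460--473,
1972.

\bibitem{ba}
D.~Barber and F.~Agakov, ``The IM algorithm: A variational approach to
information maximization,'' in \emph{Advances in Neural Information Processing
Systems 16}, 2004.

\bibitem{sgsm}
J.~Scarlett, A.~Guill\'en i F\`abregas, A.~Somekh-Baruch, and A.~Martinez,
``Information-theoretic foundations of mismatched decoding,'' \emph{Found.
Trends Commun. Inf. Theory}, vol.~17, 2020, arXiv:2003.11694.

\bibitem{csiszar}
I.~Csisz\'ar, ``$I$-divergence geometry of probability distributions and
minimization problems,'' \emph{Ann. Probab.}, vol.~3, no.~1, pp.~146--158,
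1975.

\bibitem{ck}
D.~Chakrabarty and S.~Khanna, ``Better and simpler error analysis of the
Sinkhorn--Knopp algorithm for matrix scaling,'' 2018, arXiv:1801.02790.

\end{thebibliography}

\end{document}
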